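\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\spl}{\mathfrak{sp}_{2g}(p)}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The Schur multiplier of $Sp(2g,\Z/D\Z)$ from a single commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that, for $g\geq 4$, the Schur multiplier of
$Sp(2g,\Z/D\Z)$ has order two if $4$ divides $D$ and is trivial otherwise.
The proof is an elementary induction on the level which starts from the
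classical case of a prime field and treats all primes together.
A central extension descends from level $p^{k+1}$ to level $p^k$ exactly when
the lifts of two given elements commute, and this can only fail at level $4$.
The argument also shows that $H_1(Sp(2g,\Z/p^k\Z);\spl)=0$ for all $p$ and $k$.
\end{abstract}

\section{Introduction and statements}

Let $Sp(2g,\Z/D\Z)$ denote the group of automorphisms of $(\Z/D\Z)^{2g}$
preserving the standard symplectic form. Its Schur multiplier is its second
homology group with integer coefficients. The purpose of this note is to give a
simple proof of the main result of Funar and Pitsch in \cite{FP2}:

\begin{theorem}\label{main}
For all $g\geq 4$ and $D\geq 1$ we have
\[
H_2(Sp(2g,\Z/D\Z))\cong
\begin{cases}
\Z/2\Z, & \text{if $4$ divides $D$},\\
0, & \text{otherwise}.
\end{cases}
\]
\end{theorem}

For prime $D$ this belongs to the classical determination of the multipliers of
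the finite simple groups of Lie type, see Steinberg \cite{St}. Stein \cite{Stein}
extended it by $K$-theoretic methods to all $D$ not divisible by $4$.
The remaining case was settled by Funar and Pitsch \cite{FP1} and by Benson,
Campagnolo, Ranicki and Rovi \cite{BCRR}. Both papers pass through $Sp(2g,\Z)$
and its congruence subgroups and appeal to Deligne's non-residual finiteness
theorem \cite{De}. Two more proofs are given in \cite{FP2}. One combines Stein's
stability and isomorphism theorems with an exact sequence of Barge and Lannes
\cite{BL} and the Witt ring of $\Z/4\Z$. The other combines Deligne's theorem
with Gervais' presentation of the mapping class group \cite{Ge} and a
computation of Gauss sums.

Apart from textbook facts, the proof below quotes only the case of a prime
field, which the earlier proofs of Theorem \ref{main} also take as known.
Every other level, odd or even, is handled here, inside the finite groups
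themselves. Let $\spl$ be the symplectic Lie algebra over $\Z/p\Z$, on which
$Sp(2g,\Z/p^k\Z)$ acts by conjugation. Our key step is:

\begin{theorem}\label{split}
Let $g\geq 4$, $k\geq 1$ and let $p$ be any prime. Every exact sequence of
$Sp(2g,\Z/p^k\Z)$-modules
\[
0\to A\to M\to \spl\to 0
\]
with trivial action on $A$ splits. In particular
$H_1(Sp(2g,\Z/p^k\Z);\spl)=0$.
\end{theorem}

When $4\nmid p^k$ this vanishing follows from a theorem of Putman
\cite[Thm.~G]{Pu}, whose proof includes a computer calculation. Building on
Putman's method, Funar and Pitsch proposed in \cite[Section 5]{FP2} to prove
Theorem \ref{main} by induction on the level. They left the induction
incomplete, the vanishing being unknown for $p=2$ and $k\geq 2$. We prove
Theorem \ref{split} by a page of linear algebra, and we replace their spectral
sequence and their computation of coinvariants by one commutator.

\begin{remark}
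Besides the plan of the induction, the following ideas come from earlier work.
Lifting a conjugacy class equivariantly and then normalizing the lifts is a
familiar device, applied to Dehn twists in \cite{Ge,FP2}, and commutators of
lifts are a basic tool in Steinberg's work on coverings. The commutator which
survives at level $4$ is the analogue of the known generator for special linear
groups, see \cite{Be,DS}. The representation which detects it is the Weil
representation in characteristic two, constructed essentially as by Gurevich and
Hadani \cite{GH}. That the level two subgroup acts in it through an almost
extraspecial group is known from \cite{BCRR}. We reprove the little we need.
\end{remark}

The note is organized as follows. In Section \ref{sec:main} we deduce
Theorem \ref{main} from Theorem \ref{split}. In Section \ref{sec:split} we prove
Theorem \ref{split}, using only the preliminaries of Section \ref{sec:prelim}.

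\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Preliminaries}\label{sec:prelim}

Let $n>1$ be a power of a prime $p$. Set $V=(\Z/n\Z)^{2g}$ and
$G_n=Sp(2g,\Z/n\Z)$. A bar denotes reduction mod $p$. Fix a symplectic basis
$\cB=\{a_1,b_1,\dots,a_g,b_g\}$ of $V$, with $\langle a_j,b_j\rangle=1$, and put
\[
a=a_1,\qquad b=b_1,\qquad \cS=\cB\cup\{e+e' : e,e'\in\cB,\ e\neq e'\}.
\]
A vector $v$ is \emph{primitive} if $\bar v\neq 0$. A pair $(u,v)$ is
\emph{independent} if $\bar u,\bar v$ are linearly independent,
\emph{isotropic} if it is independent and $\langle u,v\rangle=0$, and
\emph{hyperbolic} if $\langle u,v\rangle=1$.

For $v\in V$ let $X_v(x)=\langle v,x\rangle v$, and let $T_v=1+X_v\in G_n$ be
the corresponding transvection. We have $hX_vh^{-1}=X_{hv}$ for $h\in G_n$, and
$X_uX_v=0$ if $\langle u,v\rangle=0$. Since $X_v$ is quadratic in $v$,
\begin{equation}\label{lantern}
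X_{u+v+w}+X_u+X_v+X_w=X_{u+v}+X_{u+w}+X_{v+w}.
\end{equation}
We use two standard facts of linear algebra over a local ring, see \cite{HO}.
\begin{enumerate}
\item[(A)] $G_n$ is transitive on primitive vectors, on isotropic pairs and on
hyperbolic pairs. Indeed, each of these can be completed to a symplectic basis.
\item[(B)] The $T_v$ with $v\in\cS$ generate $G_n$. Indeed, their products
include the usual generators
$\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\Y&1\end{smallmatrix}\right)$, with $Y$ symmetric.
In particular the reduction maps between the groups $G_n$ are onto.
\end{enumerate}

\begin{lemma}\label{perfect}
The group $G_n$ is perfect for $g\geq 3$. The stabilizer $P\subset G_n$ of the
vector $a$ is perfect for $g\geq 4$.
\end{lemma}

\begin{proof}
From \eqref{lantern} we get the lantern relation
\begin{equation}\label{lantern2}
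T_{a_1+a_2+a_3}T_{a_1}T_{a_2}T_{a_3}=T_{a_1+a_2}T_{a_1+a_3}T_{a_2+a_3}.
\end{equation}
By (A) all $T_v$ with $v$ primitive have the same class $t\in H_1(G_n)$, which
is a generator by (B). Relation \eqref{lantern2} gives $4t=3t$, so $H_1(G_n)=0$.

Let $g\geq 4$ and $W=\{a,b\}^\perp$. The action of $P$ on the affine subspace
$b+W$ of $V/\Z a$ defines a homomorphism $P\to W\rtimes Sp(W)$. It is onto,
because $Sp(W)\subset P$ and $T_{a+w}T_w^{-1}$ acts as the translation by
$w\in W$. An element of the kernel preserves the span of $a,b$, hence preserves
$W$ and is the identity there, so it is a power of $T_a$. The group
$W\rtimes Sp(W)$ is perfect, since $Sp(W)$ is perfect and the vectors $T_wx-x$,
with $w,x\in W$, span $W$. Thus $H_1(P)$ is generated by the class of $T_a$.
Each of the six other vectors $v$ in \eqref{lantern2} gives an isotropic pair
$(a,v)$. By (A), $T_v$ is then conjugate in $P$ to $T_{a_2}\in Sp(W)$, so its
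class in $H_1(P)$ is zero. By \eqref{lantern2} the class of $T_a$ is zero too.
\end{proof}

From now on $g\geq 4$. Recall that $\spl$ consists of the endomorphisms $X$ of
$\bar V=V/pV$ for which the bilinear form $\langle Xx,y\rangle$ is symmetric.
For $\bar X_v$ this form is $\langle v,x\rangle\langle v,y\rangle$. Therefore:
\begin{enumerate}
\item[(C)] The $\bar X_v$ with $v\in\cS$ form a basis of $\spl$ over $\Z/p\Z$.
\end{enumerate}

\subsection{Outline of the proof}

For a finite group $G$, the multiplier $H_2(G)$ is isomorphic to its dual
$H^2(G;\C^*)$, which classifies the central extensions $E$ of $G$ by $\C^*$.
Given $E$ and commuting elements $x,y\in G$, let $c(x,y)\in\C^*$ be the
commutator of any lifts of $x$ and $y$ to $E$. It is invariant under
simultaneous conjugation, we have $c(y,x)=c(x,y)^{-1}$, and $c(x,\cdot)$ is a
character of the centralizer of $x$. If $f$ is a cocycle for $E$, then
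$c(x,y)=f(x,y)/f(y,x)$.

In the rest of this section $q=p^k$, with $k\geq 1$, and $n=pq$. Since $n$
divides $q^2$, the map $1+qX\mapsto\bar X$ is a $G_n$-equivariant isomorphism
\[
K=\ker(G_n\to G_q)\longrightarrow\spl,
\]
and it sends $T_v^q$ to $\bar X_v$. In particular $K$ is abelian, and we obtain
a homomorphism
\[
\beta:H^2(G_n;\C^*)\to\C^*,\qquad \beta(E)=c(T_a^q,T_b^q).
\]
The theorem follows from two propositions, proved in the next two subsections.

\begin{proposition}\label{descent}
The inflation map $H^2(G_q;\C^*)\to H^2(G_n;\C^*)$ is injective and its image
is the kernel of $\beta$.
\end{proposition}

\begin{proposition}\label{image}
The image of $\beta$ is $\{\pm1\}$ if $n=4$, and is trivial otherwise.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By the Chinese remainder theorem $Sp(2g,\Z/D\Z)$ is the product of the groups
$G_{p^k}$, where $p^k$ runs over the prime powers exactly dividing $D$. These
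groups are perfect, so by the K\"unneth formula $H_2(Sp(2g,\Z/D\Z))$ is the
direct sum of their multipliers.

The induction starts from \cite[Thm.~1.1]{St}: \emph{for every prime $p$ and
every $g\geq 4$ the Schur multiplier of $Sp(2g,\Z/p\Z)$ is trivial.} By the two
propositions, $H^2(G_{p^k};\C^*)\to H^2(G_{p^{k+1}};\C^*)$ is an isomorphism
unless $p^{k+1}=4$, in which case it is injective with cokernel of order two.
Hence $H_2(G_{p^k})$ has order two if $4$ divides $p^k$, and is trivial
otherwise.
\end{proof}

\subsection{Lowering the level and the proof of Proposition \ref{descent}}

By (A), a $G_n$-invariant character of $K\cong\spl$ takes the same value $z$ on
all $\bar X_v$ with $v$ primitive. Identity \eqref{lantern} for $a_1,a_2,a_3$
gives $z^4=z^3$, so the character is trivial by (C). The
inflation--restriction exact sequence now shows that inflation is injective.
An inflated extension splits over $K$, so it lies in the kernel of $\beta$.

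Conversely, suppose that $\beta(E)=1$, and let $M\subset E$ be the preimage of
$K$. We claim that $c(T_a^q,T_v^q)=1$ for all $v\in\cS$. If
$\langle a,v\rangle=0$, then $T_v^q$ lies in $P$, which centralizes $T_a^q$ and
has no non-trivial character by Lemma \ref{perfect}. Otherwise $(a,v)$ is
hyperbolic, and $c(T_a^q,T_v^q)=\beta(E)=1$ by (A). By (C), the lifts of $T_a^q$
are therefore central in $M$. So are their conjugates under $E$, and these
generate $M$. Thus $M$ is abelian, and conjugation makes
\[
1\to\C^*\to M\to K\to 1
\]
an exact sequence of $G_n$-modules. By Theorem \ref{split} there is a
complement $N$ to $\C^*$ in $M$ which is normal in $E$. Then $E/N$ is a central
extension of $G_q$ by $\C^*$ whose pull-back to $G_n$ is $E$. \qed

\subsection{Detecting the class at level four and the proof of
Proposition \ref{image}}

The hyperbolic pairs $(a,b)$ and $(b,-a)$ lie in the same orbit and
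$T_{-a}=T_a$, so that $\beta(E)=c(T_b^q,T_a^q)=\beta(E)^{-1}$. Also
$\beta(E)^p=c(T_a^q,T_b^{n})=1$. Hence $\beta(E)=\pm1$, and $\beta(E)=1$ for odd
$p$. If $p=2$ and $q\geq 4$, then $T_b^{q/2}$ is the identity mod $2$, so it
centralizes $K$, and
\[
\beta(E)=c(T_a^q,T_b^{q/2})^2=c(T_a^{2q},T_b^{q/2})=1.
\]

It remains to find an extension with $\beta(E)=-1$ when $n=4$. Let $\mathcal A$
be the unital $\C$-algebra with generators $w_v$, for $v\in V=(\Z/4\Z)^{2g}$,
and relations
\[
w_uw_v=i^{\langle u,v\rangle}w_{u+v},\qquad w_{2v}=1 .
\]
They imply that $w_u^2=1$ and
\begin{equation}\label{pauli}
w_{v+2u}=(-1)^{\langle u,v\rangle}w_v=w_uw_vw_u^{-1},
\end{equation}
so $\dim\mathcal A\leq 4^g$. Let $\theta_m$, $m\in(\Z/2\Z)^g$, be a basis of
$\C^{2^g}$. For $v=\sum_j(x_ja_j+y_jb_j)$ set
\[
w_v\,\theta_m=i^{-x\cdot y}(-1)^{y\cdot m}\,\theta_{m+\bar x}.
\]
These are the Pauli matrices. They satisfy $w_{2v}=1$, and they satisfy the
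first relation because
\[
-x\cdot y-x'\cdot y'+2\,y\cdot x'+(x+x')\cdot(y+y')\equiv x\cdot y'-y\cdot x'
\pmod 4 .
\]
Those with $x=0$ span the diagonal matrices, and those with $y=0$ permute the
basis transitively. So $\mathcal A$ maps onto $\operatorname{End}(\C^{2^g})$,
and by the dimension bound this map is an isomorphism.

The group $G_4$ acts on $\mathcal A$ by $h\cdot w_v=w_{hv}$, since it preserves
the relations. All automorphisms of a matrix algebra are inner, so we obtain a
homomorphism $G_4\to PGL(2^g,\C)$. Let $E$ be the pull-back to $G_4$ of the
central extension $GL(2^g,\C)$. As $T_u^2v=v+2\langle u,v\rangle u$, formula
\eqref{pauli} gives
\[
T_u^2\cdot w_v=(-1)^{\langle u,v\rangle^2}w_v=w_uw_vw_u^{-1}.
\]
Thus $w_u$ lifts $T_u^2$, and $\beta(E)=w_aw_bw_a^{-1}w_b^{-1}=-1$. \qed

\begin{remark}
It follows that $\bar X_a\wedge\bar X_b$ is non-zero in the coinvariants of
$\wedge^2\mathfrak{sp}_{2g}(2)$, in agreement with the invariant form of
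\cite[Section 5]{BCRR}. In Section 5.3 of the arXiv version of \cite{FP2} this
element, written $u_{11}\wedge l_{11}$, is listed among the vanishing ones.
We make no use of that computation.
\end{remark}

\section{Proof of Theorem \ref{split}}\label{sec:split}

Let $n=p^k$ and write $M$ additively. We will choose lifts $s(v)\in M$ of the
$\bar X_v$ and show that those with $v\in\cS$ span an invariant complement to
$A$.

\subsection{Equivariant lifts}

Choose a lift $m\in M$ of $\bar X_a$. The map $h\mapsto hm-m$ is a homomorphism
$P\to A$, so it vanishes by Lemma \ref{perfect}. By (A), the formula $s(ha)=hm$
therefore defines a lift $s(v)$ of $\bar X_v$ for every primitive $v$, and
\[
s(hv)=h\,s(v)\qquad\text{for all } h\in G_n .
\]

For primitive $u$ consider the linear map $\varepsilon_u:\spl\to\bar V$,
$X\mapsto -X\bar u$, which sends $\bar X_v$ to $\langle u,v\rangle\bar v$. It is
onto, and its kernel is spanned by the $\bar X_v$ with $v$ primitive and
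$\langle u,v\rangle=0$. To see this we may assume $u=a$ and use the basis (C):
the $2g$ vectors of $\cS$ involving $b$ satisfy $\langle a,v\rangle=1$ and
reduce to a basis of $\bar V$, while the others satisfy $\langle a,v\rangle=0$.

The endomorphism $T_u-1$ of $M$ kills $A$, and it kills $s(v)$ whenever
$\langle u,v\rangle=0$. Hence it factors uniquely as
\[
M\longrightarrow\spl\xrightarrow{\ \varepsilon_u\ }\bar V
\xrightarrow{\ L_u\ }M,
\]
with $L_u$ additive. We write $L_u(v)$ for $L_u(\bar v)$. Note that $pL_u=0$
and that, by uniqueness, $L_{hu}(hv)=hL_u(v)$ and $L_{-u}=-L_u$. For primitive
$v$ the definition reads
\begin{equation}\label{defL}
s(T_uv)-s(v)=\langle u,v\rangle L_u(v).
\end{equation}
Adding a fixed element of $A$ to all $s(v)$ preserves equivariance and does not
affect $L_u$. For an independent pair $(u,v)$ set
\[
B(u,v)=s(u+v)-s(u)-s(v)=B(v,u).
\]

\begin{lemma}\label{normal}
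The lifts can be normalized so that $p\,s(u)=0$ and $L_u(u)=2s(u)$ for every
primitive $u$, and
\begin{equation}\label{key}
L_u(v)=B(u,v)+\langle u,v\rangle s(u)
\end{equation}
for every independent pair $(u,v)$ with $\langle u,v\rangle\in\{0,1,-1\}$.
\end{lemma}

\begin{proof}
If $\langle u,v\rangle=1$, then $T_uv=u+v$ and \eqref{key} is \eqref{defL},
whatever the normalization. It follows that, for all $v\in V$, the image of
$L_u(v)$ in $\spl$ is
\[
(\bar X_{u+v}-\bar X_u-\bar X_v)+\langle u,v\rangle\bar X_u ,
\]
since both are additive in $v$ and the $v$ with $\langle u,v\rangle=1$ generate
$V$. So on isotropic pairs the equivariant function $L_u(v)-B(u,v)$ takes its
values in the trivial module $A$. By (A) it is a constant $d$. Replacing $s$ by
$s-d$ replaces $B$ by $B+d$, so we may assume that
\begin{equation}\label{iso}
L_u(v)=B(u,v)\qquad\text{for all isotropic pairs }(u,v).
\end{equation}
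This is \eqref{key} for $\langle u,v\rangle=0$.

The functions $p\,s(v)$ and $s(-v)-s(v)$ are also equivariant with values in
$A$, so they are constants $d_1$ and $d_2$. Complete a given primitive $u$ to an
isotropic pair $(u,v)$. Then \eqref{iso} yields
\begin{align*}
d_1&=-pB(u,v)=-pL_u(v)=0,\\
d_2&=B(u,v)-B(-u,-v)=L_u(v)-L_{-u}(-v)=0,\\
L_u(u)&=-L_{-u}(u+v)-L_u(v)=-B(-u,u+v)-B(u,v)\\
&=s(-u)+s(u)=2s(u).
\end{align*}

Finally, if $\langle u,v\rangle=-1$, then $T_u(u+v)=v$. Applying \eqref{defL} to
$u+v$ we get $s(u+v)-s(v)=L_u(u+v)=2s(u)+L_u(v)$, which is the last case of
\eqref{key}.
\end{proof}

\subsection{End of the proof of Theorem \ref{split}}

Normalize $s$ as in Lemma \ref{normal} and let $N\subset M$ be the subgroup
generated by the $s(v)$ with $v\in\cS$. These elements are killed by $p$ and
lift a basis of $\spl$, so $M=A\oplus N$ as an abelian group.

We claim that $L_u(V)\subset N$ for every $u\in\cS$. It suffices to check that
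$L_u(e)\in N$ for $e\in\cB$. If $u\in\cB$, this follows at once from Lemma
\ref{normal}, since either $e=u$ or $u+e\in\cS$. If $u\in\cS\setminus\cB$, the
pair $(u,e)$ is independent and $\langle u,e\rangle\in\{0,1,-1\}$. Applying
\eqref{key} to $(u,e)$ and to $(e,u)$ we obtain
\[
L_u(e)=L_e(u)+\langle u,e\rangle\bigl(s(u)+s(e)\bigr),
\]
which lies in $N$ by the previous case. This proves the claim.

Thus $(T_u-1)M\subset N$ for all $u\in\cS$. By (B), $N$ is a $G_n$-submodule,
and the sequence splits. For the last assertion of the theorem take $A=\C^*$.
Since this group is divisible,
\[
\operatorname{Hom}\bigl(H_1(G_n;\spl),\C^*\bigr)\cong
\operatorname{Ext}^1_{\Z G_n}(\spl,\C^*)=0,
\]
and hence $H_1(G_n;\spl)=0$. \qed

\end{document}
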